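\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title{Amiot's derived equivalence via degree shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\Ext}{{\sf Ext}}
\newcommand{\Jac}{{\sf Jac}}
\renewcommand{\mod}{{\sf mod}\,}
\newcommand{\Sub}{{\sf Sub}\,}
\newcommand{\Fac}{{\sf Fac}\,}
\newcommand{\add}{{\sf add}\,}
\newcommand{\rad}{{\sf rad}\,}
\newcommand{\SSS}{\mathbb{S}_2}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\overset{\mathbf{L}}{\ten}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\sh}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thma}{Theorem}[section]
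\newtheorem{lema}[thma]{Lemma}
\newtheorem{prop}[thma]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thma]{Construction}

\begin{document}

\begin{abstract}
Let $\Lambda$ be the preprojective algebra of an acyclic quiver and $\ww$ a co-$c$-sortable word. The category $\underline{\Sub}\Lambda_w$ is the generalized cluster category of two algebras: the Auslander algebra $A_\ww$ of a finite torsion class, and the degree zero part $\Gamma_\ww$ of a Jacobian algebra. Amiot proved that an explicit tilting module $M$ gives a derived equivalence between them, compatible with their functors to $\underline{\Sub}\Lambda_w$. We give a short proof of this theorem. When $A_\ww$-modules are viewed as graded $\Lambda$-modules, $M$ is the standard cluster-tilting object with its natural grading. Its self-extensions vanish by Serre duality, and the compatibility of the functors is an identity of bimodules. The proof also shows that $M$ has injective dimension at most one.
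\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field. The additive categorification of cluster algebras began with two families of $2$-Calabi-Yau triangulated categories, the cluster categories of acyclic quivers \cite{BMRRT} and the stable module categories of preprojective algebras of Dynkin type \cite{GLS}. Both families were later enlarged. Buan, Iyama, Reiten and Scott \cite{BIRSc} attached a category $\underline{\Sub}\Lambda_w$ to each element $w$ of the Coxeter group of an acyclic quiver $Q$. Amiot \cite{Ami09} attached a generalized cluster category $\Cc_B$ to each algebra $B$ of global dimension $\leq 2$.

There are two ways to realize $\underline{\Sub}\Lambda_w$ as some $\Cc_B$. For any reduced expression $\ww$, one can take for $B$ the degree zero part $\Gamma_\ww$ of a graded Jacobian algebra \cite{ART}. If $\ww$ is co-$c$-sortable, one can also take the Auslander algebra $A_\ww$ of a finite torsion class over a path algebra \cite{Ami09,AIRT}. Algebras with equivalent cluster categories need not be derived equivalent, but Amiot showed in \cite{Ami12} that these two are. She defines a complex $M$ by applying powers of $\SSS=\mathbb{S}[-2]$, where $\mathbb S$ is the Serre functor, to the indecomposable projective $A_\ww$-modules. She proves that $M$ is a tilting module by iterating the $2$-APR-tilting of \cite{IO}, and she computes $\End(M)$ through commutative squares of approximations up to homotopy.

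\medskip
Our purpose is to give a simpler proof of the whole of this result (Theorem~\ref{main}). The $A_\ww$-modules are the graded $\Lambda$-modules with support in a certain finite set. The almost split sequences say that $\SSS$ raises the degree of a simple module by one, as long as the result stays in this set. Since equivalences preserve projective covers, it follows that $M$ is the standard cluster-tilting object of $\underline{\Sub}\Lambda_w$, graded so that its top lies in a single degree. One application of Serre duality then shows that $M$ has no self-extensions, and its endomorphisms are multiplications by paths. Since $M$ is also the bimodule which defines the functor $\Dd^b(\Gamma_\ww)\to\underline{\Sub}\Lambda_w$, the comparison of the functors is immediate. We use neither $2$-APR-tilting, nor cluster-tilting theory, nor any Calabi-Yau property.

Several earlier works are close to this one. When all the factors of $\ww$ have the same support, $\Gamma_\ww$ is a tensor product of two path algebras, and the derived equivalence is, up to duality, among those found by Ladkani \cite{Lad}. Amiot and Oppermann \cite{AO} give a general criterion for cluster equivalent algebras to be derived equivalent, based on a recognition theorem for cluster-tilting subcategories. The grading of $\Lambda$ that we use underlies \cite{ART}, and was exploited systematically by Kimura. He constructs tilting objects in the stable category of graded modules $\underline{\Sub}^{\mathbb Z}\Lambda_w$, whose endomorphism algebras are a stable Auslander algebra for $c$-sortable words \cite{Kim1}, and $\Gamma_\ww$ for $c$-ending words \cite{Kim2}. The idea of reading $\SSS$ as a degree shift appears in \cite{Kim2} for that stable category, where it comes from the Calabi-Yau property of $\Lambda$. Here we apply it directly to $A_\ww$-modules.

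\medskip
Section~1 collects background material. Section~2 describes the two algebras and their functors to $\underline{\Sub}\Lambda_w$, and states the theorem. We prove that $M$ is a tilting module in section~3, and we compute its endomorphism algebra and conclude in section~4. Section~5 contains an example.

\section{Background: Tilting modules and preprojective algebras}

Modules are right modules, and $\mod B$ is the category of finite dimensional $B$-modules. Arrows are composed from right to left, and $D=\Hom_k(-,k)$.

\subsection{Serre functor and tilting modules}

Let $B$ be a finite dimensional algebra of global dimension $\leq 2$. Put $\mathbb S=-\lten_B DB$ and $\SSS=\mathbb S[-2]$. Serre duality in $\Dd^b(B)$ reads
\begin{equation}\label{serre}
D\Hom(X,Y[\ell])\simeq \Hom(Y,\SSS X[2-\ell]).
\end{equation}
The category $\Cc_B$ of \cite{Ami09} is the triangulated hull of $\Dd^b(B)/\SSS$. It plays no role in the proofs.

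We call a $B$-module $M$ \emph{tilting} if $\Ext^\ell_B(M,M)=0$ for all $\ell>0$ and $M$ generates $\Dd^b(B)$ as a thick subcategory. In that case $R\Hom_B(M,-)\colon\Dd^b(B)\to\Dd^b(\End_B(M))$ is an equivalence with quasi-inverse $-\lten_{\End_B(M)}M$ \cite{Hap}. We need the dual form of a classical criterion.

\begin{thma}[Bongartz \cite{Bon}]\label{bongartz}
Let $M$ be a $B$-module of injective dimension $\leq 1$ with $\Ext^1_B(M,M)=0$. If $M$ has as many non-isomorphic indecomposable summands as $B$, then there is an exact sequence $0\to M''\to M'\to DB\to 0$ with $M',M''\in\add M$.
\end{thma}

\subsection{The categories $\Sub\Lambda_w$}

Let $Q$ be an acyclic quiver with vertices $1,\ldots,n$, numbered so that $i<j$ whenever there is an arrow $i\to j$. Let $c=s_1\cdots s_n$ be the corresponding Coxeter element. The double quiver $\overline Q$ has an extra arrow $a^*\colon j\to i$ for each arrow $a\colon i\to j$ of $Q$. We grade the preprojective algebra
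$$\Lambda=k\overline Q/\big(\textstyle\sum_{a\in Q_1}(aa^*-a^*a)\big)=\bigoplus_{d\geq 0}\Lambda^d$$
by $\deg a=0$ and $\deg a^*=1$. Thus $\Lambda^0=kQ$ and $\Lambda^1\Lambda^d=\Lambda^{d+1}$. The \emph{support} of a graded module $X=\bigoplus_t X^t$ is the set of pairs $(i,t)$ with $X^te_i\neq 0$. The shift $X\sh d$ is given by $X\sh d^t=X^{t-d}$.

Put $\Ii_i=\Lambda(1-e_i)\Lambda$. For a reduced expression $\ww=s_{u_1}\cdots s_{u_l}$ of an element $w$ of the Coxeter group of $Q$, put
$$\Ii_\ww=\Ii_{u_l}\cdots\Ii_{u_1},\qquad \Lambda_w=\Lambda/\Ii_\ww,\qquad C_\ww=\bigoplus_{p=1}^l e_{u_p}(\Lambda/\Ii_{u_p}\cdots \Ii_{u_1}).$$
The ideal $\Ii_\ww$ contains all paths of length $l$, so completing $\Lambda$ would not change these quotients. By \cite{BIRSc}, the algebra $\Lambda_w$ is Gorenstein of dimension $\leq 1$, and $C_\ww$ is a cluster-tilting object of the Frobenius category $\Sub\Lambda_w$ of submodules of free $\Lambda_w$-modules of finite rank. By \cite{Buc}, the stable category is the quotient of $\Dd^b(\Lambda_w)$ by the perfect complexes. We write
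$$\rho\colon\Dd^b(\Lambda_w)\longrightarrow\underline{\Sub}\Lambda_w$$
for the quotient functor.

If $c'$ is a subword of $c$, and $f$ is the sum of the $e_i$ such that $s_i$ does not occur in $c'$, then
\begin{equation}\label{coxeter}
\Ii_{c'}=\Lambda f\Lambda+\Lambda^{\geq 1}.
\end{equation}
This is \cite[Prop.~III.3.2]{BIRSc} combined with \cite[Lemma~2.1]{AIRT}; see \cite[Lemma~3.2]{Kim1}.

\section{The two algebras associated to a co-$c$-sortable word}

For the rest of the paper $\ww$ is \emph{co-$c$-sortable}. This means that $\ww=c^{(m)}\cdots c^{(1)}c^{(0)}$ is reduced, where $c^{(0)}$ is a subword of $c$ and each $c^{(t+1)}$ is a subword of $c^{(t)}$. We write $i\in c^{(t)}$ if $s_i$ occurs in $c^{(t)}$, and we label this letter of $\ww$ by $(i,t)$. Let $Q^{(t)}$ be the full subquiver of $Q$ on the vertices $i\in c^{(t)}$, and put
$$\Omega=\{(i,t)\mid 1\leq t\leq m,\ i\in c^{(t)}\}.$$
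If $(i,t)\in\Omega$, then $(i,s)\in\Omega$ for $1\leq s\leq t$.

The ideals $\Jj_t=\Ii_{c^{(t)}}\Ii_{c^{(t+1)}}\cdots\Ii_{c^{(m)}}$ are homogeneous and form a chain
$$\Ii_\ww=\Jj_0\subseteq\Jj_1\subseteq\cdots\subseteq\Jj_{m+1}=\Lambda.$$
Since $e_i\Ii_j=e_i\Lambda$ for $j\neq i$, the summand of $C_\ww$ belonging to the letter $(i,t)$ is $C_{(i,t)}=e_i(\Lambda/\Jj_t)$. It is a graded module generated in degree $0$. We have
$$C_\ww=\Lambda_w\oplus C,\qquad\text{where } C=\bigoplus_{x\in\Omega}C_x .$$

\subsection{The algebra $\Gamma$: Results of \cite{BIRSm} and \cite{ART}}\label{secGamma}

The vertices of the quiver $Q_\ww$ are the letters of $\ww$. Each letter $s_i$ has an arrow to the preceding $s_i$. For each arrow $b\colon i\to j$ of $\overline Q$, it also has an arrow labelled $b$ to the last $s_j$ that follows it with no $s_i$ in between. (There is no arrow if the letter described does not exist.) For our word this gives the arrows
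$$q^i_t\colon(i,t)\to(i,t+1),\qquad a_t\colon(i,t)\to(j,t),\qquad a^*_t\colon(j,t+1)\to(i,t),$$
where $a\colon i\to j$ runs through $Q_1$, each arrow being present when both its ends are. In formulas, a missing arrow stands for $0$.

Let $Q'_\ww$ be the full subquiver on $\Omega$. Its potential $W_\ww$ is the sum of the cycles $aa^*p$ minus the sum of the cycles $a^*ap$, where $p$ is a path of arrows $q$. That is,
$$W_\ww=\sum_{a\colon i\to j}\ \sum_{t\geq 1}\big(a_ta_t^*q^j_t-a_t^*a_{t+1}q^i_t\big).$$
Give degree $1$ to the arrows $a_t^*$ and degree $0$ to the others. By definition, $\Gamma=\Gamma_\ww$ is the degree zero part of the Jacobian algebra $\Jac(Q'_\ww,W_\ww)$. The cyclic derivatives of $W_\ww$ of degree zero are those with respect to the $a_t^*$. Hence $\Gamma$ is presented by the vertices $\Omega$, the arrows $q^i_t$ and $a_t$, and the relations
\begin{equation}\label{relGamma}
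q^j_ta_t=a_{t+1}q^i_t\qquad\text{for $a\colon i\to j$ with $(i,t),(j,t+1)\in\Omega$.}
\end{equation}

By \cite[Thm~6.6]{BIRSm}, the algebra $\End_\Lambda(C_\ww)$ is a frozen Jacobian algebra of $Q_\ww$, with stable quotient $\Jac(Q'_\ww,W_\ww)$. The arrow $q^i_t$ acts as the projection $C_{(i,t)}\to C_{(i,t+1)}$, and $a_t$, $a_t^*$ act as left multiplication by $a$, $a^*$. Let $\widehat\Gamma$ be the degree zero part of $\End_\Lambda(C_\ww)$, and let $e$ be the idempotent of the summand $\Lambda_w$. Then $\Gamma=\widehat\Gamma/\widehat\Gamma e\widehat\Gamma$. The functor constructed in \cite[Section~3]{ART} is
$$F_\Gamma\colon\Dd^b(\Gamma)\longrightarrow\underline{\Sub}\Lambda_w,\qquad Y\longmapsto\rho(Y\lten_{\widehat\Gamma}C_\ww).$$
By \cite[Thm~4.4]{ART}, the algebra $\Gamma$ has global dimension $\leq2$, and $F_\Gamma$ induces an equivalence $\Cc_\Gamma\simeq\underline{\Sub}\Lambda_w$.

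One can remove $\widehat\Gamma$ from this formula. Its quiver is acyclic and has no path from $\Omega$ to a vertex $(i,0)$. So $\Gamma=(1-e)\widehat\Gamma(1-e)$ acts on $C$, and the kernel of the bimodule map $(1-e)\widehat\Gamma\to\Gamma$ has a finite resolution by right modules in $\add e\widehat\Gamma$. As $eC_\ww=\Lambda_w$, the induced morphism $C\to\Gamma\lten_{\widehat\Gamma}C_\ww$ in the derived category of $\Gamma$-$\Lambda_w$-bimodules has a cone which is perfect over $\Lambda_w$. Therefore
\begin{equation}\label{FGamma}
F_\Gamma\simeq\rho(-\lten_\Gamma C).
\end{equation}

\subsection{The algebra $A$: Results of \cite{Ami09} and \cite{AIRT}}\label{secA}

Put $H=kQ^{(1)}$. Order $\Omega$ by letting $(j,s)\prec(i,t)$ if $s<t$, or if $s=t$ and $j>i$.

\begin{construction}\label{constr}
The $H$-modules $T_x$, for $x\in\Omega$, are defined by induction along $\prec$. First $T_{(i,1)}=e_iDH$. For $t\geq 2$, the module $T_{(i,t)}$ is the kernel of a minimal right approximation $E\to T_{(i,t-1)}$ with respect to $\add(\bigoplus_{j<i}T_{(j,t-1)}\oplus\bigoplus_{j>i}T_{(j,t)})$. We let $U$ be the sum of all the $T_x$, and $T$ the sum of those $T_{(i,t)}$ with $(i,t+1)\notin\Omega$.
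\end{construction}

\begin{thma}[{\cite[Thm~3.20]{AIRT}}]\label{airt}
The $T_x$ are indecomposable and pairwise non-isomorphic. The module $T$ is a tilting $H$-module, and its torsion class $\Fac T=\{X\mid\Ext^1_H(T,X)=0\}$ equals $\add U$. The almost split sequences of $\Fac T$ are the sequences
\begin{equation}\label{AR}
0\longrightarrow T_{(i,t)}\longrightarrow E\longrightarrow T_{(i,t-1)}\longrightarrow 0\qquad((i,t)\in\Omega,\ t\geq 2)
\end{equation}
of Construction~\ref{constr}.
\end{thma}

Let $A=A_\ww=\End_H(U)$. For $x\in\Omega$ let $P_x=\Hom_H(U,T_x)$ be the corresponding indecomposable projective $A$-module, and $S_x$ its top.

The functor from $\Dd^b(A)$ to $\underline{\Sub}\Lambda_w$ is defined through the presentation of $A$ by mesh relations. This presentation is standard (cf.\ \cite[Section~2.3]{Rin} and \cite[Section~5]{Ami09}), and we recall the usual knitting argument. Let $\Delta$ be the quiver with vertices $\Omega$ and arrows $a_t$, $a^*_t$.

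\begin{lema}\label{mesh}
The algebra $A$ is isomorphic to the quotient $B$ of $k\Delta$ by the relations
$$\mu_{(i,t)}=\sum_{a\colon j\to i}a_{t-1}a^*_{t-1}-\sum_{a\colon i\to j}a^*_{t-1}a_t\qquad((i,t)\in\Omega,\ t\geq 2),$$
with the vertex $x$ corresponding to the summand $T_x$.
\end{lema}

\begin{proof}
Every arrow $x\to y$ of $\Delta$ satisfies $y\prec x$. By induction on $x$, we represent the arrows starting at $x$ by the components of a minimal left almost split map $u_x\colon T_x\to E_x=\bigoplus_{x\to y}T_y$ of $\Fac T$. For $x=(i,1)$ we take the quotient of the injective module $T_x$ by its socle.

Let $x=(i,t)$ with $t\geq 2$, and put $z=(i,t-1)$. Exchanging $a$ and $a^*$ matches the arrows $x\to y$ with the arrows $y\to z$. For $y\prec x$, the arrows $y\to z$ give a basis of the space of irreducible maps $T_y\to T_z$, by the choice of $u_y$. For the other $y$ this space is zero, because $T_y$ is not a summand of the middle term of \eqref{AR}. So the arrows ending at $z$, with the signs of $\mu_x$, form a minimal right almost split map $E_x\to T_z$. By \eqref{AR} its kernel is a minimal left almost split map $u_x\colon T_x\to E_x$, and with this choice $\mu_x$ is satisfied.

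We obtain a homomorphism $B\to A$. For $R=B$ and for $R=A$ the sequence of left modules
$$Re_z\longrightarrow\textstyle\bigoplus_{x\to y}Re_y\longrightarrow Re_x\longrightarrow k\longrightarrow 0$$
is exact, where the first term is $0$ if $t=1$. For $B$ this holds because no defining relation other than $\mu_x$ starts at $x$. For $A$ it holds because $u_x$ is left almost split with cokernel $T_z$ (or $0$). Hence $Be_x\to Ae_x$ is bijective, by induction on $x$.
\end{proof}

The $\mu_x$ are the homogeneous components of the preprojective relation. So, putting $X^te_i=Xe_{(i,t)}$, we can make the identification
\begin{equation}\label{graded}
\mod A=\{\text{finite dimensional graded $\Lambda$-modules with support in $\Omega$}\},
\end{equation}
with morphisms of degree zero. Everything below is valid for any choice of the isomorphism in Lemma~\ref{mesh}.

Forgetting the grading is an exact functor $\mod A\to\mod\Lambda_w$ (that $\Ii_\ww$ acts by zero can also be seen from Lemma~\ref{proj}). This is the restriction functor of \cite[Section~5]{Ami09}, and
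$$F_A\colon\Dd^b(A)\longrightarrow\underline{\Sub}\Lambda_w$$
is its composition with $\rho$. By \cite[Thm~3.23]{AIRT}, which extends \cite[Thm~5.21]{Ami09}, the algebra $A$ has global dimension $\leq 2$, and $F_A$ induces an equivalence $\Cc_A\simeq\underline{\Sub}\Lambda_w$.

\subsection{Main result}

Apart from the bound on the injective dimension, the following statement is the main theorem of \cite{Ami12}.

\begin{thma}\label{main}
Let $\ww=c^{(m)}\cdots c^{(0)}$ be a co-$c$-sortable word, let $\Gamma$ and $A$ be the algebras above, and put
$$M=\bigoplus_{t=1}^m\bigoplus_{i\in c^{(t)}}\SSS^{-t+1}(P_{(i,t)})\in\Dd^b(A).$$
Then:
\begin{enumerate}
\item $M$ is a tilting $A$-module, of injective dimension $\leq 1$;
\item $\End_A(M)\simeq\Gamma$;
\item the following diagram commutes up to isomorphism of triangle functors.
$$\xymatrix{\Dd^b(A)\ar[rr]^{R\Hom_A(M,-)}_\sim\ar[dr]_{F_A} && \Dd^b(\Gamma)\ar[dl]^{F_\Gamma}\\ & \underline{\Sub}\Lambda_w &}$$
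\end{enumerate}
\end{thma}

\section{The tilting module}

In this section we identify $M$ with the graded module $C\sh 1$ and prove Theorem~\ref{main}(1).

\subsection{Projective $A$-modules as graded $\Lambda$-modules}

The first lemma is an analogue, for co-$c$-sortable words, of the computations of \cite[Section~3]{Kim1}.

\begin{lema}\label{proj}
For $(i,t)\in\Omega$ we have $P_{(i,t)}\simeq C_{(i,t)}\sh t$ and $(\Lambda/\Jj_t)^0=kQ^{(t)}$.
\end{lema}

\begin{proof}
Put $f_t=\sum_{j\notin c^{(t)}}e_j$, with $f_t=1$ for $t>m$. We claim that
$$\Jj_t=\sum_{d\geq 0}\Lambda^df_{t+d}\Lambda .$$
This is clear for $t=m+1$. If it holds for $t+1$, then $f_t=f_{t+1}f_t$ lies in $\Jj_{t+1}$, and \eqref{coxeter} gives
$$\Jj_t=(\Lambda^0f_t\Lambda+\Lambda^1\Lambda)\Jj_{t+1}=\Lambda^0f_t\Lambda+\Lambda^1\Jj_{t+1},$$
which is the claim for $t$.

In degree zero we get $(\Lambda/\Jj_t)^0=kQ^{(t)}$. The claim also says that $C_{(i,t)}\sh t$ is the largest quotient of $e_i\Lambda\sh t$ with support in $\Omega$. So it represents the functor $X\mapsto X^te_i$ on the category \eqref{graded}, as does $P_{(i,t)}$.
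\end{proof}

\subsection{The functor $\SSS$ as a degree shift}

The next lemma takes the place of \cite[Lemma~3.4]{Ami12}. Its proof requires computing $\SSS$ on simple modules only.

\begin{lema}\label{shift}
For $(i,t)\in\Omega$ and $0\leq d<t$ we have $\SSS^{-d}P_{(i,t)}\simeq P_{(i,t)}\sh{-d}$. In particular $M\simeq C\sh 1$.
\end{lema}

\begin{proof}
Let $(j,s)\in\Omega$ with $s\geq 2$, and consider the almost split sequence starting at $T_{(j,s)}$. The functor $\Hom_H(U,-)$ turns it into a projective resolution of $S_{(j,s-1)}$, and $D\Hom_H(-,U)$ turns it into an injective resolution of $S_{(j,s)}$. The Nakayama functor sends the first complex to the second. Hence
\begin{equation}\label{simples}
\SSS S_{(j,s-1)}\simeq S_{(j,s)}.
\end{equation}

Let $\Xx$ be the category of $A$-modules concentrated in degrees $\geq t$. Let $\Yy=\Xx\sh{-d}$ be the category of finite dimensional graded modules with support in $\{(j,s-d)\mid (j,s)\in\Omega,\ s\geq t\}$. This set lies in $\Omega$ because $d<t$. So $\Xx$ and $\Yy$ are Serre subcategories of $\mod A$, and each is the closure of its simple modules under extensions in $\Dd^b(A)$. By \eqref{simples}, the triangle autoequivalence $\SSS^{-d}$ maps the simples $S_{(j,s)}$ of $\Xx$ bijectively to the simples $S_{(j,s-d)}$ of $\Yy$. Therefore it restricts to an equivalence $\Xx\to\Yy$.

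The module $P_{(i,t)}$ lies in $\Xx$, where it is the projective cover of $S_{(i,t)}$. Both equivalences $\SSS^{-d}$ and $\sh{-d}$ thus send it to the projective cover of $S_{(i,t-d)}$ in $\Yy$. The last assertion follows from the case $d=t-1$ and Lemma~\ref{proj}.
\end{proof}

\subsection{The module $M$ is tilting}

Put $P_t=\bigoplus_{i\in c^{(t)}}P_{(i,t)}$ and $M_t=\SSS^{-t+1}P_t$, so that $M=\bigoplus_{t=1}^m M_t$. By the two lemmas, $M_t\simeq(\Lambda/\Jj_t)\sh1$.

\begin{prop}\label{tilting}
The space $\Hom_{\Dd^b(A)}(M_t,M_s[\ell])$ vanishes unless $\ell=0$ and $t\leq s$. Moreover $M$ is a tilting module of injective dimension $\leq 1$.
\end{prop}

\begin{proof}
For an $A$-module $X$, the space $\Hom(P_t,X[\ell])$ is $X^t$ if $\ell=0$, and is zero otherwise. If $t\leq s$, Lemma~\ref{shift} gives
$$\Hom(M_t,M_s[\ell])\simeq\Hom(P_t,\SSS^{t-s}P_s[\ell])\simeq\Hom(P_t,P_s\sh{t-s}[\ell]),$$
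which vanishes for $\ell\neq 0$. If $t>s$, then \eqref{serre} and Lemma~\ref{shift} give
$$D\Hom(M_t,M_s[\ell])\simeq\Hom(P_s,\SSS^{s+1-t}P_t[2-\ell])\simeq\Hom(P_s,P_t\sh{s+1-t}[2-\ell]).$$
This vanishes for all $\ell$, because $P_t\sh{s+1-t}$ is concentrated in degrees $\geq s+1$.

Since $T$ is tilting, there is an exact sequence $0\to H\to T'\to T''\to 0$ with $T',T''\in\add T$. We have $P_1=\Hom_H(U,DH)\simeq D\Hom_H(H,U)$ and $\Ext^1_H(T'',U)=0$, whence an injective resolution
$$0\longrightarrow P_1\longrightarrow D\Hom_H(T',U)\longrightarrow D\Hom_H(T'',U)\longrightarrow 0.$$
Each $M_t$ is a quotient of $M_1=P_1$. As $A$ has global dimension $\leq 2$, the map $\Ext^2_A(-,P_1)\to\Ext^2_A(-,M_t)$ is surjective. So $M$ has injective dimension $\leq 1$.

The $|\Omega|$ summands $\SSS^{-t+1}P_{(i,t)}$ of $M$ are indecomposable. They are pairwise non-isomorphic: this is clear for a fixed $t$, and otherwise follows from the first assertion. By Theorem~\ref{bongartz}, the thick subcategory generated by $M$ contains $DA$. Hence it is all of $\Dd^b(A)$.
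\end{proof}

\section{The endomorphism algebra}

From now on we identify $M$ with $C\sh 1$. The algebra $\Gamma$ acts on $C$ as in subsection~\ref{secGamma}, by projections and by left multiplication with arrows of $Q$. These maps have degree zero, so by \eqref{graded} the action is an algebra homomorphism $G\colon\Gamma\to\End_A(M)$.

\begin{prop}\label{iso}
The homomorphism $G$ is an isomorphism.
\end{prop}

\begin{proof}
Let $x=(i,t)$ and $y=(j,s)$ be in $\Omega$. We compare $e_y\Gamma e_x$ with the space of degree zero maps $C_x\to C_y$. If $t>s$, both vanish: the first because no arrow of $\Gamma$ lowers the second coordinate, and the second by Proposition~\ref{tilting}.

Let $t\leq s$. Then $\Jj_t\subseteq\Jj_s$, so evaluation at $e_i$ identifies the degree zero maps $e_i(\Lambda/\Jj_t)\to e_j(\Lambda/\Jj_s)$ with
$$e_j(\Lambda/\Jj_s)^0e_i=e_j(kQ^{(s)})e_i .$$
This space has as a basis the paths $p$ from $i$ to $j$ in $Q^{(s)}$. On the other hand, the relations \eqref{relGamma} turn any path from $x$ to $y$ into zero or into a path which runs through all its arrows $q$ first. So $e_y\Gamma e_x$ is spanned by the elements $p_s\,q^i_{s-1}\cdots q^i_t$, where $p$ is as before and $p_s$ is its copy made of arrows $a_s$. The image of this element under $G$ sends $e_i$ to $p$. Thus $G$ maps a spanning family to a basis.
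\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Lemma~\ref{shift} and Proposition~\ref{tilting}, and part (2) is Proposition~\ref{iso}. View $M$ as a $\Gamma$-$A$-bimodule through $G$. By the definition of $G$, forgetting the grading of $M$ gives the $\Gamma$-$\Lambda_w$-bimodule $C$. With \eqref{FGamma} we obtain
$$F_A(-\lten_\Gamma M)=\rho(-\lten_\Gamma C)\simeq F_\Gamma .$$
Since $-\lten_\Gamma M$ is quasi-inverse to $R\Hom_A(M,-)$, this proves (3).
\end{proof}

\section{Example}

We revisit the example of \cite[Section~5]{Ami12}. The quiver $Q$ has arrows $1\to 2$, $1\to 3$ and $b\colon 2\to 3$, and $\ww=(s_3)(s_2s_3)(s_1s_2s_3)(s_1s_2s_3)$. Thus
$$\Omega=\{(1,1),\ (2,1),\ (3,1),\ (2,2),\ (3,2),\ (3,3)\}.$$
The modules $C_{(3,3)}$, $C_{(2,2)}$ and $C_{(3,2)}$ have bases $\{e_3\}$, $\{e_2,b^*\}$ and $\{e_3,b\}$. Writing $i_t$ for the simple module $S_{(i,t)}$, Lemma~\ref{proj} gives the composition series
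$$P_{(3,3)}=3_3,\qquad P_{(2,2)}=\begin{matrix}2_2\\3_3\end{matrix}\,,\qquad P_{(3,2)}=\begin{matrix}3_2\\2_2\end{matrix}\,.$$
To obtain $M$, we lower the degrees until every top lies in degree $1$:
$$M=3_1\ \oplus\ \begin{matrix}2_1\\3_2\end{matrix}\ \oplus\ \begin{matrix}3_1\\2_1\end{matrix}\ \oplus\ P_{(1,1)}\oplus P_{(2,1)}\oplus P_{(3,1)}.$$
The summand $3_1$ has projective dimension $2$, so the bound on the injective dimension in Theorem~\ref{main} has no projective counterpart. By the proof of Proposition~\ref{iso},
$$\End_A(M)\simeq\Gamma\simeq\begin{pmatrix}kQ^{(1)}&0&0\\ kQ^{(2)}&kQ^{(2)}&0\\ kQ^{(3)}&kQ^{(3)}&kQ^{(3)}\end{pmatrix},$$
an algebra of dimension $7+2\cdot 3+3\cdot 1=16$.

\end{document}
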